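\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fpgl}{\mathfrak{pgl}}
\newcommand{\fpsl}{\mathfrak{psl}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fsq}{\mathfrak{sq}}
\newcommand{\fpq}{\mathfrak{pq}}
\newcommand{\fpsq}{\mathfrak{psq}}
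\newcommand{\oa}{{\bar{0}}}
\newcommand{\ob}{{\bar{1}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\mqr}{\mu_{\mathrm{qr}}}

\begin{document}

\title[Faithful representations of Lie superalgebras]{Faithful representations of Lie superalgebras and the bound in Ado's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dimension of the smallest faithful module of a complex Lie superalgebra. The main result is that its maximum over the quasireductive Lie superalgebras of dimension $n$ is $\exp(\Theta(\sqrt n))$. In particular, Ado's theorem for Lie superalgebras admits no polynomial bound, and no bound of the form $\exp(o(\sqrt n))$. The examples which give the lower bound consist of polynomial vector fields in $O(\sqrt n)$ variables. We also show that, among quasireductive superalgebras, superpolynomial growth is caused only by the series $\fpsl(N|N)$ and $\fpsq(N)$.
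\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a complex Lie algebra or Lie superalgebra of dimension $n$, and write $\mu(\fg)$ for the smallest dimension of a faithful $\fg$-module. For Lie algebras this number is finite by Ado's theorem. Its size became important through the work of Milnor in \cite{Milnor}, since a left invariant affine structure on a corresponding Lie group forces $\mu(\fg)\le n+1$. In \cite{Benoist}, Benoist found a nilpotent Lie algebra which violates this inequality. In \cite{Burde}, Burde proved that $\mu(\fg)<3\cdot 2^n/\sqrt n$ for nilpotent $\fg$. The distance between these results led to the question whether Ado's theorem holds with a polynomial bound. For reductive Lie algebras we have $\mu(\fg)\le n$, and Burde and Moens computed the exact value in \cite{BM}.

Ado's theorem remains true for Lie superalgebras, see \cite{Kac, Scheunert}. Induction from the even part gives
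\begin{equation}\label{classical}
\mu(\fg)\;\le\;2^{\dim\fg_\ob}\,\mu(\fg_\oa)\qquad\mbox{if }\fg_\oa\neq0.
\end{equation}
Exact values are available for special families. For instance, Liu and Chen treated the Heisenberg superalgebras in \cite{LC}, where the answer is linear in $n$. The role of the reductive Lie algebras is taken over by the {\em quasireductive} Lie superalgebras, for which $\fg_\oa$ is reductive and $\fg_\ob$ is a semisimple $\fg_\oa$-module. Their structure was described by Serganova in \cite{Serganova}, after work of Elduque in \cite{Elduque}. We know of no published superpolynomial lower bound on $\mu$ for complex Lie superalgebras, and of no subexponential upper bound for the quasireductive ones.

We address three problems:
\begin{enumerate}
\item Deciding whether the exponential bound \eqref{classical} can be replaced by a polynomial in $n$.
\item Finding the order of growth of $\mqr(n)$, the maximum of $\mu(\fg)$ over all quasireductive $\fg$ of dimension $n$.
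\item Identifying the simple Lie superalgebras which are responsible for this growth.
\end{enumerate}

The answer to (1) is negative. For each $N\ge3$ we construct a quasireductive Lie superalgebra of dimension $2N^2+2N-3$ with no faithful module of dimension below $2^{N-1}$. It is a quotient, by a central line, of a Lie superalgebra of matrices of size $3N+1$. The proof rests on a property of $\fsl(r|1)$: on every module of dimension below $2^r$, its Cartan subalgebra acts diagonalisably.

For (2) we prove that
\begin{equation}\label{main}
2^{\sqrt{n/2}-3}\;\le\;\mqr(n)\;\le\;7n^2\cdot36^{\sqrt{n/2+1}}\qquad\mbox{for all }n\ge1.
\end{equation}
Thus $\log\mqr(n)$ has exact order $\sqrt n$. The main ingredient of the upper bound is a $\fgl(N|N)$-module of dimension at most $36^N+2$ on which the identity matrix acts as a non-zero nilpotent operator. Induced modules with this property have dimension at least $2^{N^2}$. We obtain ours from a realisation by differential operators.

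Concerning (3), we show that $\mu(\fg)\le7n^2$ for every quasireductive $\fg$ without a chief factor $\fpsl(N|N)$ or $\fpsq(N)$. Such factors multiply the bound by at most $36^N$, where $N$ is the largest size which occurs. For both series an exponential dependence on $N$ is unavoidable.

We do not determine the constant in the exponent of \eqref{main}. Our upper bound is proved for quasireductive superalgebras only, and our lower bound says nothing about ordinary Lie algebras.

Section \ref{secprel} contains the structure theory that we need and a way to measure central extensions. The lower bound is proved in Section \ref{seclow}. Section \ref{secreal} constructs the module for $\fgl(N|N)$, and Section \ref{secup} derives the upper bound from it. Two direct computations are postponed to Appendix \ref{app}.

\section{Preliminaries}\label{secprel}

The ground field is $\mC$ and all Lie superalgebras are finite dimensional. Modules and ideals are $\mZ_2$-graded, and dimension means total dimension. The parity of a homogeneous element $X$ is written $|X|$. Background on Lie superalgebras can be found in \cite{Kac, Scheunert}.

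\subsection{Some Lie superalgebras}\label{secnot}
We write elements of $\fgl(N|N)$ as block matrices $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ and denote the identity matrix by $z$. The subalgebra $\fsl(N|N)$ is the kernel of $\str=\tr A-\tr D$. The subalgebra $\fq(N)$ is defined by $A=D$ and $B=C$, and we write its elements as pairs $(A,B)$. The further condition $\tr B=0$ defines $\fsq(N)$. The quotients of these four superalgebras by $\mC z$ are $\fpgl(N|N)$, $\fpsl(N|N)$, $\fpq(N)$ and $\fpsq(N)$. In particular
\begin{equation}\label{dims}
\dim\fpsl(N|N)=4N^2-2\qquad\mbox{and}\qquad\dim\fpsq(N)=2N^2-2.
\end{equation}

The periplectic superalgebra $\mathfrak{pe}(k)$ is $\mZ$-graded, with $\Lambda^2(\mC^k)^\ast$, $\fgl(k)$ and $S^2(\mC^k)$ in degrees $-1$, $0$ and $1$. Replacing $\fgl(k)$ by $\fsl(k)$ gives $\mathfrak{spe}(k)$.

The Clifford superalgebra $\fc_r$ has a basis consisting of an even central element $c$ and odd elements $\alpha_i,\beta_i$ for $1\le i\le r$. Its only non-zero brackets are $[\alpha_i,\beta_i]=[\beta_i,\alpha_i]=c$. Finally, $\Lambda(k)$ is the Grassmann algebra on $k$ generators, and $\xi$ is the generator of $\Lambda(1)$.

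\subsection{Quasireductive Lie superalgebras}
Ideals and quotients of a quasireductive Lie superalgebra $\fh$ are quasireductive, and the centre of $\fh_\oa$ acts diagonalisably on $\fh$. The following classification results are used only for the upper bound.

\begin{proposition}[\cite{Cheng, Kac}]\label{class}\mbox{}
\begin{enumerate}[(i)]
\item A non-abelian minimal ideal of a Lie superalgebra is isomorphic to $\fk\otimes\Lambda(k)$, with $\fk$ simple and $k\ge0$. For a simple Lie algebra $\fk$ we have
\[\Der(\fk\otimes\Lambda(1))=(\fk\otimes\Lambda(1))\oplus\mC\partial_\xi\oplus\mC\xi\partial_\xi.\]
\item A simple quasireductive Lie superalgebra $\fs$ with $\fs_\ob\ne0$ is one of the following.
\begin{enumerate}[(a)]
\item $\mathfrak{osp}(m|2k)$ with $m\ne2$, $D(2,1;\alpha)$, $F(4)$ or $G(3)$. Here $\fs_\ob$ is a simple $\fs_\oa$-module with a non-zero invariant skew-symmetric form.
\item $\fsl(m|k)$ with $m\neq k$, or $\mathfrak{osp}(2|2k)$. Here $\fs_\ob=U\oplus U^\ast$ for a simple module $U$ on which the centre of $\fs_\oa$ acts non-trivially, and $\Der\fs=\fs$.
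\item $\mathfrak{spe}(k)$ with $k\ge3$. Here $\Der\fs=\mathfrak{pe}(k)$.
\item $\fpsl(N|N)$ with $N\ge2$. Here all odd derivations are inner, and $\Der\fs=\fpgl(N|N)$ if $N\ge3$.
\item $\fpsq(N)$ with $N\ge3$. Here $\Der\fs=\fpq(N)$.
\end{enumerate}
\end{enumerate}
\end{proposition}

The next lemma belongs to the structure theory in \cite{Serganova}. We include its short proof.

\begin{lemma}\label{minimal}
Let $\fh$ be quasireductive, without non-zero even central elements.
\begin{enumerate}[(i)]
\item If $[\fh_\ob,\fh_\ob]\neq0$, then $\fh$ has a non-abelian minimal ideal.
\item Such an ideal is simple, or isomorphic to $\fk\otimes\Lambda(1)$ for a simple Lie algebra $\fk$.
\end{enumerate}
\end{lemma}
\begin{proof}
An even element $u$ of a nilpotent ideal in a quasireductive superalgebra is central. Indeed, $u$ lies in the centre of the even part, so $\ad u$ is diagonalisable as well as nilpotent.

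For (i), put $A=\{X\in\fh_\ob\,|\,[X,\fh_\ob]=0\}$ and choose an $\fh_\oa$-stable complement $B\neq0$ in $\fh_\ob$. The Jacobi identity gives $[A,[B,B]]=0$, so $[B,B]\oplus B$ is an ideal. Take a minimal ideal $I$ of $\fh$ inside it. If $I$ were abelian, it would be purely odd by the first paragraph. Then $[I,\fh_\ob]=0$, so $I\subset A\cap B=0$, a contradiction.

For (ii), write the ideal as $\fk\otimes\Lambda(k)$. It is quasireductive and has trivial centre. Hence the kernel of its projection onto $\fk$, which is a nilpotent ideal, is purely odd. This leaves only $k=0$, or $k=1$ with $\fk_\ob=0$.
\end{proof}

A chief factor of $\fh$ is a minimal ideal of a quotient of $\fh$. We denote by $N(\fh)$ the largest $N$ for which $\fh$ has a chief factor of type (d) or (e), and set $N(\fh)=0$ if there is no such factor.

\subsection{Invariant forms and central extensions}
By an {\em invariant form} on a Lie superalgebra $\fh$ we mean an $\fh_\oa$-invariant symmetric bilinear form $Q$ on $\fh_\ob$. We extend it to $\fh$ by letting it vanish as soon as one argument is even. Invariance then amounts to the cocycle identity
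\begin{equation}\label{cocycle}
Q([X,Y],W)=Q(X,[Y,W])-(-1)^{|X||Y|}Q(Y,[X,W]).
\end{equation}
We measure $Q$ by the size of a module which expresses its cohomology class as a product of two classes of degree one.

\begin{definition}
A \textbf{factorisation} of $Q$ consists of an $\fh$-module $L$ and even linear maps $a:\fh\to L$, $b:\fh\to L^\ast$ and $\tau:\fh\to\mC$, such that
\begin{align}
a([X,Y])&=Xa(Y)-(-1)^{|X||Y|}Ya(X),\label{F1}\\
b([X,Y])&=b(X)\circ Y-(-1)^{|X||Y|}b(Y)\circ X,\label{F2}\\
Q(X,Y)+\tau([X,Y])&=b(X)(a(Y))-(-1)^{|X||Y|}b(Y)(a(X)).\label{F3}
\end{align}
The smallest possible dimension of $L$ is denoted by $\nu(Q)$.
\end{definition}

Direct sums of factorisations show that $\nu(\gamma Q+\gamma'Q')\le\nu(Q)+\nu(Q')$ for $\gamma,\gamma'\in\mC$. Furthermore, $\nu$ does not increase when a form is pulled back along a morphism of Lie superalgebras.

\begin{lemma}\label{easy}
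Let $Q$ be an invariant form on $\fh$.
\begin{enumerate}[(i)]
\item We have $\nu(Q)<2^{\dim\fh_\ob}$.
\item If $Q$ is homogeneous of non-zero degree for some $\mZ$-grading of $\fh$, then $\nu(Q)\le\dim\fh$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $\fh\oplus\mC t$ be the central extension with bracket $[X,Y]+Q(X,Y)t$. Let $U$ be its enveloping algebra and $U^+$ the augmentation ideal. By the PBW theorem, the module $E=U/(U\fh_\oa+tU^+)$ has a basis consisting of $t$ and the ordered square-free monomials in a basis of $\fh_\ob$. The image $E^+$ of $U^+$ is annihilated by $t$, and $\mC t$ is a trivial submodule. Hence $L=E^+/\mC t$ is an $\fh$-module of dimension $2^{\dim\fh_\ob}-1$. Identify $E$ with $\mC1\oplus L\oplus\mC t$ as a super vector space. For $X\in\fh$ and $l\in L$ we can write
\[X\cdot1=a(X)+\tau(X)t\qquad\mbox{and}\qquad X\cdot l=Xl+b(X)(l)t.\]
The commutation relations on $E$ give \eqref{F1}, \eqref{F2} and \eqref{F3}.

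For (ii), assume that $Q(X,Y)=0$ unless $\deg X+\deg Y=e$, with $e\neq0$. Take the adjoint module for $L$, and set $a(X)=\deg(X)X$, $b(X)=e^{-1}Q(X,\cdot)$ and $\tau=0$. Equations \eqref{F1} and \eqref{F3} are immediate, and \eqref{F2} is \eqref{cocycle}.
\end{proof}

\begin{lemma}\label{module}
Let $Z\subset\fg_\oa$ be central in $\fg$, and let $\lambda:\fg\to\mC$ be an even functional which vanishes on $[\fg_\oa,\fg_\oa]$. Then $Q_\lambda(X,Y)=\lambda([X,Y])$ is an invariant form on $\fg/Z$. There is a $\fg$-module of dimension $\nu(Q_\lambda)+2$ on which each $u\in Z$ acts as $\lambda(u)J$, for a fixed operator $J\neq0$ with $J^2=0$.
\end{lemma}
\begin{proof}
The first claim follows from the Jacobi identity. Pull a minimal factorisation of $Q_\lambda$ back to $\fg$. On $\mC v_0\oplus L\oplus\mC v_1$, with $v_0$ and $v_1$ even, put
\[X\cdot v_0=a(X)+(\lambda(X)+\tau(X))v_1,\qquad X\cdot l=Xl+b(X)(l)v_1,\qquad X\cdot v_1=0.\]
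This is a representation by \eqref{F1}, \eqref{F2} and \eqref{F3}. An element $u\in Z$ sends $v_0$ to $\lambda(u)v_1$ and annihilates $L\oplus\mC v_1$.
\end{proof}

\section{Lie superalgebras without small faithful representations}\label{seclow}

For $N\ge3$ we glue $\fsq(N)$ and $\fc_{N-1}$ along their centres, by setting
\[\fg_N\;=\;\big(\fsq(N)\oplus\fc_{N-1}\big)/\mC(z-c).\]
The even part of $\fg_N$ is $\fgl(N)$. The odd part is the sum of the module $\fsl(N)$ and $2N-2$ trivial modules. So $\fg_N$ is quasireductive of dimension $2N^2+2N-3$.

\begin{theorem}\label{thmlow}\mbox{}
\begin{enumerate}[(i)]
\item We have $\mu(\fg_N)\ge2^{N-1}$ for all $N\ge3$.
\item We have $\mqr(n)\ge2^{\sqrt{n/2}-3}$ for all $n\ge1$.
\end{enumerate}
\end{theorem}

\subsection{Small modules for $\fsl(r|1)$}
Fix $r\ge2$ and put $\fa=\fsl(r|1)$. We label the even basis vectors of $\mC^{r|1}$ by $1,\dots,r$ and the odd one by $0$. In terms of matrix units, $\fa$ has the basis
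\[x_i=E_{i0},\qquad y_i=E_{0i},\qquad H_{ij}=[x_i,y_j]=E_{ij}+\delta_{ij}E_{00},\qquad 1\le i,j\le r.\]
We have $[x_i,x_j]=[y_i,y_j]=0$ and
\begin{equation}\label{rel}
[H_{ij},x_k]=\delta_{jk}x_i-\delta_{ij}x_k,\qquad[H_{ij},y_k]=\delta_{ij}y_k-\delta_{ik}y_j.
\end{equation}
Put $h_i=H_{ii}$ and $h=h_1+\dots+h_r$. Then $\fa_\oa=\fsl(r)\oplus\mC h$, with $[h,x_k]=(1-r)x_k$ and $[h,y_k]=(r-1)y_k$. The elements
\[\mathbf{x}=x_r\cdots x_1\qquad\mbox{and}\qquad\mathbf{y}=y_1\cdots y_r\]
of $U(\fa)$ commute with $\fsl(r)$. For $S\subset\{1,\dots,r\}$ we write $x_S$ and $y_S$ for the increasing products over $S$, and $\Lambda(y)$ for the span of all $y_S$. For an $\fa$-module $M$, the $\fa_\oa$-submodule of vectors annihilated by all $x_i$ is denoted by $M^x$. Note that $\mathbf{x}M\subset M^x$.

\begin{theorem}\label{small}
On every $\fsl(r|1)$-module of dimension less than $2^r$, the elements $h_1,\dots,h_r$ act diagonalisably with integer eigenvalues.
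\end{theorem}

For simple modules this follows from Kac's theory of typical weights in \cite{KacRep}. The point is that it holds for all modules. Indecomposable modules with a non-diagonalisable Cartan action were studied by Germoni in \cite{Germoni}. We give a direct argument, which uses only that Kac's typicality polynomial for $\fsl(r|1)$ has no repeated roots.

\begin{proof}[Proof of Theorem \ref{small}]
Let $M$ be such a module. If $\mathbf{x}m\ne0$ for some $m\in M$, then the $2^r$ vectors $x_Sm$ are linearly independent. Indeed, in a non-trivial relation we can take a minimal $S$ which occurs and multiply by $x_{S^c}$. Consequently
\begin{equation}\label{xzero}
\mathbf{x}M=0.
\end{equation}

{\em Integrality.} Each composition factor of $M$ is generated by a vector $v$ which is annihilated by all $x_i$ and by all $H_{ij}$ with $i<j$, and which satisfies $h_kv=\lambda_kv$ for some scalars $\lambda_k$. The differences $\lambda_k-\lambda_l$ are integers, by the representation theory of $\fsl(r)$. Lemma \ref{product} and \eqref{xzero} give $\prod_k(\lambda_k+r-k)=0$. Hence all $\lambda_k$ are integers. By \eqref{rel}, so are all eigenvalues of the $h_k$ on $M$.

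{\em A deformation of $M$.} Consider
\[P=U(\fa)\otimes_{U(\fsl(r))}M,\qquad\pi:P\to M;\quad u\otimes m\mapsto um.\]
Since $h$ commutes with $\fsl(r)$, the formula $s(u\otimes m)=uh\otimes m$ defines an endomorphism $s$ of the $\fa$-module $P$. By the PBW theorem, $P$ is free over $\mC[s]$, on the elements $y_Sx_{S'}\otimes m$ with $m$ in a basis of $M$. We give such an element degree $|S|-|S'|$. On the part of degree $j$, the element $h$ acts as $s+(r-1)j$.

Now we decompose each degree under $\fsl(r)$. We write highest weights as integer sequences $\kappa=(\kappa_1\ge\dots\ge\kappa_r=0)$ and put $|\kappa|=\sum_k\kappa_k$. This gives a finite decomposition $P=\bigoplus P_{\kappa,j}$ into $\mC[s]$-modules. As $\mathbf{x}P_{\kappa,j}\subset P_{\kappa,j-r}$, the $\mC[s]$-module $\mathbf{x}P$ is the sum of its intersections with the $P_{\kappa,j}$.

Put $\widetilde P=\mC(s)\otimes_{\mC[s]}P$, which contains $P$. Its components are distinguished by the action of $\fa_\oa$, so the decomposition passes to every quotient $W$ of $\widetilde P$ over $\mC(s)\otimes\fa$. We claim that $\mathbf{x}\mathbf{y}$ acts on $W^x\cap W_{\kappa,j}$ as multiplication by
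\begin{equation}\label{T}
T_{\kappa,j}(s)=\prod_{k=1}^r\left(\frac{s+(r-1)j-|\kappa|}{r}+\kappa_k+r-k\right).
\end{equation}
On highest weight vectors for $\fsl(r)$ this is Lemma \ref{product}. The claim follows since $\mathbf{x}\mathbf{y}$ commutes with $\fsl(r)$. The integers $\kappa_k+r-k$ are distinct, so $T_{\kappa,j}$ has no repeated roots. Therefore the least common multiple $f$ of all $T_{\kappa,j}$ with $P_{\kappa,j}\ne0$ has no repeated roots either.

{\em Diagonalisability.} The space $\Lambda(y)\widetilde P^x$ is a submodule of $\widetilde P$ which contains $\mathbf{x}\widetilde P$. On the quotient $W$ we thus have $\mathbf{x}=0$, and \eqref{T} gives $W^x=0$. The $x_i$ generate a nilpotent algebra, so $W=0$. For $m\in M$ we can therefore write
\[1\otimes m=\sum_Sy_Sv_S\qquad\mbox{with }v_S\in\widetilde P^x.\]
Apply $\mathbf{x}y_{S^c}$ to this equation. The product $y_{S^c}y_{S'}$ vanishes unless $S'\subset S$. If the inclusion is strict, the product has fewer than $r$ factors, and then $\mathbf{x}y_{S^c}y_{S'}$ annihilates $\widetilde P^x$. We obtain
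\[\mathbf{x}\mathbf{y}v_S=\pm\,\mathbf{x}y_{S^c}\otimes m\;\in\;\mathbf{x}P.\]
So $T_{\kappa,j}(s)$ times the $(\kappa,j)$-component of $v_S$ lies in $\mathbf{x}P$. It follows that $f(s)v_S\in\mathbf{x}P$ for all $S$, and hence
\[f(h)\otimes m=f(s)(1\otimes m)\;\in\;\Lambda(y)\,\mathbf{x}P.\]
Applying $\pi$ and using \eqref{xzero} yields $f(h)m=0$. Thus $h$ is diagonalisable on $M$. Each $h_i-h/r$ lies in the standard Cartan subalgebra of $\fsl(r)$, so it is diagonalisable and commutes with $h$. Hence $h_i$ is diagonalisable.
\end{proof}

\begin{corollary}\label{centre}
The element $z$ acts diagonalisably, with rational eigenvalues, on
\begin{enumerate}[(i)]
\item every $\fsl(N|N)$-module of dimension less than $2^N$, for $N\ge2$;
\item every $\fsq(N)$-module of dimension less than $2^{N-1}$, for $N\ge3$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), fix $1\le j\le N$. The matrix units $E_{i,N+j}$ and $E_{N+j,i}$ with $1\le i\le N$ generate a copy of $\fsl(N|1)$. By Theorem \ref{small}, the element $E_{jj}+E_{N+j,N+j}$ is diagonalisable with integer eigenvalues. These $N$ elements commute and their sum is $z$.

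For (ii), fix $j$ again. The odd elements $(0,E_{ij})$ and $(0,E_{ji})$ with $i\ne j$ generate a copy of $\fsl(N-1|1)$, in which
\[[(0,E_{ij}),(0,E_{jk})]=(E_{ik}+\delta_{ik}E_{jj},0).\]
So the commuting elements $(E_{ii}+E_{jj},0)$ with $i\ne j$ are diagonalisable with integer eigenvalues. Their sum over the pairs $(i,i+1)$, taken modulo $N$, is $2z$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thmlow}]
Let $M$ be a $\fg_N$-module of dimension less than $2^{N-1}$. By Corollary \ref{centre}(ii), the central element $z=c$ is diagonalisable on $M$. An eigenspace for a non-zero eigenvalue would be a module over the Clifford algebra of a non-degenerate form of rank $2N-2$. This is a matrix algebra of size $2^{N-1}$, so there is no such eigenspace. Hence $z$ acts as zero, which proves (i).

For $n\ge25$, take $N=\lfloor\sqrt{n/2}-1/2\rfloor\ge3$. Then $\dim\fg_N<2(N+1/2)^2\le n$ and $N-1>\sqrt{n/2}-3$. Adding an even abelian summand to $\fg_N$ proves (ii) for these $n$. For $n\le24$ the asserted bound is less than $2$, and for $n=1$ it is less than $1$. It then follows from $\mu(\fg)^2\ge\dim\fg$.
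\end{proof}

\begin{remark}{\rm
The superalgebra $\fg_N$ does have a small realisation by vector fields. Let $\fsq(N)$ act by linear vector fields on $\mC^{N|N}$, with $z$ acting as the Euler operator $\mE$. Add odd variables $\theta_1,\dots,\theta_{N-1}$, and put $\alpha_i=\partial_{\theta_i}$ and $\beta_i=\theta_i\mE$. This embeds $\fg_N$ in the vector fields on $\mC^{N|2N-1}$ with coefficients of degree at most two.

The matrices $\alpha_i=E_{0i}$, $\beta_i=E_{i,r+1}$ and $c=E_{0,r+1}$ represent $\fc_r$ faithfully on $\mC^{2|r}$. So $\mu(\fsq(N)\oplus\fc_{N-1})\le3N+1$, and passing to the quotient by a central line can increase $\mu$ exponentially.}
\end{remark}

\begin{remark}\label{variants}{\rm
The same proof, with Corollary \ref{centre}(i), gives $\mu\ge2^N$ for $(\fsl(N|N)\oplus\fc_N)/\mC(z-c)$. There are also perfect quasireductive examples. Take two copies of $\fsl(N|N)$, with central elements $z_1$ and $z_2$, and factor out $z_1-\sqrt2\,z_2$. On a module of dimension less than $2^N$, both $z_1$ and $z_2$ are diagonalisable with rational eigenvalues. Hence both act as zero.}
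\end{remark}

\section{A representation of $\fgl(N|N)$ with nilpotent centre}\label{secreal}

Let $\lambda=\tr A$ be the trace of the upper left block on $\fgl(N|N)$. By Lemma \ref{module} it defines an invariant form $Q_N$ on $\fpgl(N|N)$. On odd matrices with blocks $B,C$ and $B',C'$, this form takes the value $\tr(BC'+B'C)$.

\begin{theorem}\label{thmreal}
We have $\nu(Q_N)\le36^N$. Consequently $\fgl(N|N)$ has a module of dimension at most $36^N+2$ on which $z\neq0$ and $z^2=0$.
\end{theorem}

The second statement follows from the first by Lemma \ref{module}, since $\lambda(z)=N$. By Corollary \ref{centre}(i), the number $36$ cannot be replaced by one less than $2$.

\subsection{The realisation}
Consider the polynomial superalgebra in even variables $p_i,q_i$ and odd variables $\xi_i,\eta_i$, for $1\le i\le N$. It is the supersymmetric algebra of $V\oplus\Pi V^\ast$, where $V=\mC^{N|N}$ and $\Pi$ reverses parity. The matrix units in the four blocks of $\fgl(N|N)$ act by
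\begin{equation}\label{real}
\begin{aligned}
A_{ij}&=p_i\partial_{p_j}-\eta_j\partial_{\eta_i},&\qquad B_{ij}&=p_i\partial_{\xi_j}-q_j\partial_{\eta_i},\\
C_{ji}&=\xi_j\partial_{p_i}+\eta_i\partial_{q_j},&D_{ij}&=\xi_i\partial_{\xi_j}-q_j\partial_{q_i}.
\end{aligned}
\end{equation}
We also need the operators
\[R=\sum_i(p_i\eta_i+q_i\xi_i),\qquad\Delta=\sum_i(\partial_{p_i}\partial_{\eta_i}-\partial_{q_i}\partial_{\xi_i}),\qquad\Theta=R\Delta.\]
Here $R$ is the differential of the Koszul complex which defines the Berezinian, see \cite{Manin}, and $\Delta$ is the odd Laplacian.

Let $K$ be the span of the monomials of degree $N$ in the variables $p_i,\xi_i$ and of degree $N$ in the variables $q_i,\eta_i$. It is stable under \eqref{real} and under $\Theta$. Its dimension is the square of the coefficient of $t^N$ in $(1+t)^N/(1-t)^N$. Evaluating this series at $t=1/2$ shows that the coefficient is at most $6^N$, so
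\begin{equation}\label{dimK}
\dim K\le36^N.
\end{equation}
We let $\rho(X)$ be the action \eqref{real} of $X$ on $K$, plus the scalar $\str(X)$. Then $\rho(z)=0$, so $\rho$ is a representation of $\fpgl(N|N)$.

Up to sign, the only monomial in $K$ without even variables is
\[\omega=\xi_1\cdots\xi_N\,\eta_1\cdots\eta_N.\]
We let $\varphi\in K^\ast$ extract the coefficient of $\omega$. Similarly, $\varphi_{ij}\in K^\ast$ extracts the coefficient of the signed monomial $u_{ij}=p_i\partial_{\xi_j}\omega$.

\subsection{The factorisation}

\begin{proof}[Proof of Theorem \ref{thmreal}]
By Lemma \ref{weyl}(i), the space $L=\Theta K$ is a submodule of $K$. We set
\[a(X)=\rho(X)\omega\qquad\mbox{and}\qquad b(X)(\Theta w)=\varphi(\rho(X)w),\quad w\in K.\]
Lemma \ref{weyl}(ii) shows that $a$ takes values in $L$, and Lemma \ref{weyl}(iii) shows that $b$ is well defined. Both maps are even. Equations \eqref{F1} and \eqref{F2} hold since $\rho$ is a representation which commutes with $\Theta$.

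It remains to check \eqref{F3} with $\tau=0$. By the same lemma, $a$ vanishes outside the block $B$ and $b$ vanishes outside the block $C$. So on matrix units both sides of \eqref{F3} are zero, unless the arguments are some $B_{ij}$ and some $C_{lk}$. In that case the right-hand side is
\[b(C_{lk})(a(B_{ij}))=\varphi_{kl}\big(p_i\partial_{\xi_j}\omega-q_j\partial_{\eta_i}\omega\big)=\delta_{ik}\delta_{jl}=Q_N(B_{ij},C_{lk}).\]
We have found a factorisation of $Q_N$, and $\dim L\le36^N$ by \eqref{dimK}.
\end{proof}

\section{Faithful representations of quasireductive Lie superalgebras}\label{secup}

\begin{theorem}\label{thmup}
Every quasireductive Lie superalgebra $\fg$ of dimension $n\ge1$ satisfies
\[\mu(\fg)\;\le\;7n^2\cdot36^{N(\fg)}.\]
\end{theorem}

By \eqref{dims} we have $N(\fg)\le\sqrt{n/2+1}$. So Theorems \ref{thmlow}(ii) and \ref{thmup} together prove \eqref{main}. The adjoint representation detects everything outside the centre, and the work lies in the following estimate.

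\begin{proposition}\label{propnu}
Every invariant form $Q$ on a quasireductive Lie superalgebra $\fh$ satisfies
\[\nu(Q)\;\le\;2\cdot36^{N(\fh)}\dim\fh.\]
\end{proposition}

We first explain how the theorem follows.

\begin{proof}[Proof of Theorem \ref{thmup}]
Let $Z_\oa\oplus Z_\ob$ be the centre of $\fg$. Since $\fg_\oa$ is reductive, we have $Z_\oa\cap[\fg_\oa,\fg_\oa]=0$. So the elements of a basis of $Z_\oa^\ast$ extend to even functionals on $\fg$ which vanish on $[\fg_\oa,\fg_\oa]$. We apply Lemma \ref{module} to each of them, and Proposition \ref{propnu} to $\fg/Z_\oa$. The sum of the resulting modules is faithful on $Z_\oa$ and has dimension at most $n(2\cdot36^{N(\fg)}n+2)$.

Since $\fg_\ob$ is a semisimple $\fg_\oa$-module, we have $Z_\ob\cap[\fg_\oa,\fg_\ob]=0$. So $Z_\ob$ embeds in $\fg/[\fg,\fg]$. This abelian superalgebra acts faithfully on $\mC v\oplus\fg/[\fg,\fg]$, where $X$ sends $v$ to $X$ and annihilates the second summand.

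Adding these two modules to the adjoint module gives a faithful $\fg$-module. Its dimension is at most $2\cdot36^{N(\fg)}n^2+4n+1$, which implies the theorem.
\end{proof}

\subsection{A single minimal ideal}

\begin{lemma}\label{single}
Let $\fs$ be a simple quasireductive Lie superalgebra, or $\fk\otimes\Lambda(1)$ for a simple Lie algebra $\fk$. Consider a subalgebra $\fs\subset\fd\subset\Der\fs$. Let $Q$ be an invariant form on $\fd$ whose radical contains the $\fs_\oa$-invariants of $\fd_\ob$. Then $\nu(Q)\le36^N+1$ if $\fs$ is $\fpsl(N|N)$ or $\fpsq(N)$, and $\nu(Q)\le2\dim\fs$ otherwise.
\end{lemma}
\begin{proof}
If $\fs$ is a simple Lie algebra, then $\fd=\fs$ and $Q=0$. If $\fs=\fk\otimes\Lambda(1)$, then $\fd$ is graded by the degree in $\xi$, see Proposition \ref{class}(i). If $\partial_\xi$ belongs to $\fd$, it lies in the radical of $Q$. So $Q$ is homogeneous of degree $2$, and Lemma \ref{easy}(ii) gives $\nu(Q)\le\dim\fs+2$.

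Now we go through the list in Proposition \ref{class}(ii).

(a) The module $\fs_\ob$ carries no non-zero invariant symmetric form. Moreover $[\fs_\oa,\fd_\ob]\subset\fs_\ob$ and $\fs_\oa$ is semisimple, so $\fd_\ob$ is the sum of $\fs_\ob$ and the $\fs_\oa$-invariants. Hence $Q=0$.

(b) Here $\fd=\fs$. As $U$ is not self-dual, the invariant forms constitute a space of dimension one. Take a non-zero character $\chi$ of $\fs_\oa$. The invariant form $\chi([X,Y])$ is non-zero, since $[\fs_\ob,\fs_\ob]=\fs_\oa$. So $Q$ has a factorisation in which $L=0$ and $\tau$ is a multiple of $\chi$.

(c) The $\fsl(k)$-module $S^2(\mC^k)$ is dual neither to itself nor to $\Lambda^2(\mC^k)^\ast$. So $Q$ is homogeneous of degree $-2$, and Lemma \ref{easy}(ii) gives $\nu(Q)\le\dim\fs+1$.

(d) For $N=2$ we have $\dim\fd_\ob=8$, so $\nu(Q)<2^8<36^2$ by Lemma \ref{easy}(i). For $N\ge3$, the module $\fd_\ob=\fs_\ob$ is the sum of two non-isomorphic simple $\fs_\oa$-modules which are dual to each other. So $Q$ is a multiple of the restriction of $Q_N$, and Theorem \ref{thmreal} applies.

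(e) Here $\fd\subset\fpq(N)\subset\fpgl(N|N)$, and $\fs_\ob$ is the adjoint module of $\fsl(N)$. On odd elements $(0,B)$ and $(0,B')$, the form $Q$ is therefore a multiple of
\[\tr(BB')-\tfrac1N\tr(B)\tr(B').\]
The first term is the restriction of $Q_N/2$. The odd functional $(A,B)\mapsto\tr B$ vanishes on $[\fd,\fd]$. Taking multiples of it for $a$ and $b$ gives a factorisation of the second term, with $L$ the trivial module $\mC^{0|1}$. Theorem \ref{thmreal} now yields $\nu(Q)\le36^N+1$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Proposition \ref{propnu}]
We use induction on $\dim\fh$, noting that $N(\fh)$ does not increase on passing to a quotient. If $\fh$ has an even central element $u\neq0$, then $Q$ is pulled back from $\fh/\mC u$ and the induction hypothesis applies. If $[\fh_\ob,\fh_\ob]=0$, we place $\fh_\oa$ in degree $0$ and $\fh_\ob$ in degree $1$, and use Lemma \ref{easy}(ii).

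In the remaining case, Lemma \ref{minimal} provides a non-abelian minimal ideal $\fs$ of one of the types in Lemma \ref{single}. Choose an $\fh_\oa$-stable decomposition $\fh_\ob=\fs_\ob\oplus W$. Then $[\fs_\oa,W]\subset\fs\cap W=0$. On the other hand $[\fs_\oa,\fs_\ob]=\fs_\ob$, since $\fs$ is perfect. By invariance, $Q(\fs_\ob,W)=0$. So $Q=Q'+Q''$ for invariant forms $Q'$ and $Q''$ whose radicals contain $\fs_\ob$ and $W$ respectively.

The form $Q'$ is pulled back from $\fh/\fs$. By induction,
\[\nu(Q')\le2\cdot36^{N(\fh)}(\dim\fh-\dim\fs).\]
Let $\fd$ be the image of $\fh$ in $\Der\fs$. The module $\fs_\ob$ is semisimple over $\fs_\oa$ and equals $[\fs_\oa,\fs_\ob]$, so it has no non-zero invariants. Hence $\fd_\ob$ is the direct sum of $\fs_\ob$ and the image of $W$, and this image is the space of $\fs_\oa$-invariants. It follows that $Q''$ is pulled back from a form on $\fd$ as in Lemma \ref{single}. Therefore
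\[\nu(Q'')\le2\cdot36^{N(\fh)}\dim\fs.\]
Adding the two inequalities completes the induction.
\end{proof}

\appendix
\section{Two computations}\label{app}

The first lemma is the formula behind Kac's typicality criterion in \cite{KacRep}, in the notation of Section \ref{seclow}. It holds over any field containing $\mC$.

\begin{lemma}\label{product}
Let $v$ be a vector in an $\fsl(r|1)$-module which is annihilated by all $x_i$ and by all $H_{ij}$ with $i<j$. If $h_kv=\lambda_kv$ for all $k$, then
\[\mathbf{x}\mathbf{y}v=\prod_{k=1}^r(\lambda_k+r-k)\,v.\]
\end{lemma}
\begin{proof}
Put $v_k=y_ky_{k+1}\cdots y_rv$ and $v_{r+1}=v$. For $i<j$, equation \eqref{rel} shows that $\ad H_{ij}$ replaces $y_i$ by $-y_j$ and annihilates the other $y_l$. If $y_i$ occurs in $v_k$, then so does $y_j$. Hence $H_{ij}v_k=0$.

For $i<k$ we have $x_iv_k=H_{ik}v_{k+1}-y_kx_iv_{k+1}$, so $x_iv_k=0$ by downward induction on $k$. Since $[h_k,y_l]=y_l$ for $l\neq k$, we get
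\[x_kv_k=h_kv_{k+1}-y_kx_kv_{k+1}=(\lambda_k+r-k)v_{k+1}.\]
Using this for $k=1,\dots,r$ in turn gives the formula.
\end{proof}

The second lemma uses the notation of Section \ref{secreal}.

\begin{lemma}\label{weyl}\mbox{}
\begin{enumerate}[(i)]
\item The operator $\Theta$ commutes with $\rho$.
\item We have $\rho(X)\omega=0$ for $X$ in the blocks $A$, $C$ and $D$, and $\rho(B_{ij})\omega=\Theta u_{ij}$.
\item We have $\varphi\circ\rho(X)=0$ for $X$ in the blocks $A$, $B$ and $D$, and $\varphi\circ\rho(C_{ji})=\varphi_{ij}\circ\Theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), it suffices to show that $R$ and $\Delta$ supercommute with the operators \eqref{real}. This is clear for the even ones. For the odd ones we compute
\begin{align*}
[B_{ij},R]&=p_iq_j-q_jp_i=0,&[B_{ij},\Delta]&=\partial_{\eta_i}\partial_{\xi_j}+\partial_{\xi_j}\partial_{\eta_i}=0,\\
[C_{ji},R]&=\xi_j\eta_i+\eta_i\xi_j=0,&[C_{ji},\Delta]&=\partial_{p_i}\partial_{q_j}-\partial_{q_j}\partial_{p_i}=0.
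\end{align*}

An even operator $X$ in \eqref{real} preserves the degree in the even variables, and it acts on $\omega$ by $-\str(X)$. This gives the claims for the blocks $A$ and $D$. We have $C_{ji}\omega=0$, since $\omega$ contains no even variable. We have $\varphi\circ B_{ij}=0$, since every monomial in the image of $B_{ij}$ contains one.

For the last two identities, put $u'_{ij}=q_j\partial_{\eta_i}\omega$ and $\omega_{ij}=\partial_{\eta_i}\partial_{\xi_j}\omega$. Then
\begin{equation}\label{last}
\Delta u_{ij}=\Delta u'_{ij}=\omega_{ij},\qquad p_i\eta_i\,\omega_{ij}=u_{ij},\qquad q_j\xi_j\,\omega_{ij}=-u'_{ij},
\end{equation}
and the other terms of $R$ annihilate $\omega_{ij}$. Hence $\Theta u_{ij}=u_{ij}-u'_{ij}=B_{ij}\omega$, which completes (ii).

Finally, take $w\in K$ and let $\gamma$ and $\gamma'$ be the coefficients of $u_{ij}$ and $u'_{ij}$ in $w$. Only these two monomials contribute to $\varphi(C_{ji}w)$, and $C_{ji}u_{ij}=C_{ji}u'_{ij}=\omega$. So $\varphi(C_{ji}w)=\gamma+\gamma'$. The only even variable in $u_{ij}$ is $p_i$, so $\varphi_{ij}(R\Delta w)$ is the coefficient of $\omega_{ij}$ in $\Delta w$. The only odd variables missing from $\omega_{ij}$ are $\eta_i$ and $\xi_j$, so again only $u_{ij}$ and $u'_{ij}$ contribute. By \eqref{last}, this coefficient is $\gamma+\gamma'$ as well, which completes (iii).
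\end{proof}

\end{document}
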